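\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Exact regularity of the Vlasov-Maxwell-Boltzmann system\\ without angular cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

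\begin{abstract}
We determine the smoothing effect of the two-species Vlasov-Maxwell-Boltzmann system with angular singularity of order $0<s<1$, and of the Vlasov-Maxwell-Landau system ($s=1$), including Coulomb collisions. The results are local and hold for classical solutions of any size away from vacuum. At positive times the distribution functions have $\kappa=\frac{4s+1}{4s+2}$ more Sobolev derivatives than the electromagnetic field. Under a non-degeneracy condition, which holds near the Maxwellian and cannot be dropped, they have exactly $\kappa$ more. Singularities travel no faster than light, although particles do. In contrast with the Vlasov-Poisson-Boltzmann system, solutions need not become smooth. Particle data in $H^m$ with a smooth field gain $2\kappa$ derivatives, and there are arbitrarily small such perturbations of the Maxwellian, with zero initial field, which gain no more and are singular at every time.
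\end{abstract}

\tableofcontents

\section{Introduction}
Grazing collisions diffuse the velocities of a plasma, and transport passes the resulting regularity to the space variable. Deng \cite{Deng1} proved that this mechanism survives the coupling to a Poisson field: near a Maxwellian, solutions of the non-cutoff Vlasov-Poisson-Boltzmann system are $C^\infty$ for $t>0$. That paper also suggests that its method should apply to other kinetic systems with transport and dissipation. For plasmas, the main such system is the one with the full Maxwell equations. We show that its smoothing effect is finite, and we compute it exactly, without any smallness assumption.

\paragraph{Model and Equation.}
With all physical constants, including the speed of light, equal to one, the system is
\begin{gather}
\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm(E+v\times B)\cdot\nabla_vF_\pm=Q(F_++F_-,F_\pm),\label{vlasov}\\
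\partial_tE-\nabla_x\times B=-J,\quad \partial_tB+\nabla_x\times E=0,\quad \nabla_x\cdot E=\rho,\quad\nabla_x\cdot B=0.\label{maxwell}
\end{gather}
Here $x,v\in\R^3$ and $(\rho,J)=\int(1,v)(F_+-F_-)\,dv$. We write $U=(E,B)$ and $K_U=E+v\times B$, and use the notation $K_V$ for any $V\in\mathbb C^6$. The normalized Maxwellian is $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$.

\paragraph{Collision Kernel.}
The Boltzmann operator is
\[
Q(G,F)=\int_{\R^3}\int_{\mathbb S^2}|v-v_*|^\gamma b(\cos\vartheta)\big(G'_*F'-G_*F\big)\,d\sigma dv_*,
\]
where $v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$ and $\vartheta$ is the angle between $\sigma$ and $v-v_*$. We take $b$ supported in $\vartheta\le\pi/2$, with
\[
\sin\vartheta\,b(\cos\vartheta)\approx\vartheta^{-1-2s},\qquad 0<s<1,\qquad -1-2s<\gamma\le2 .
\]
This covers all inverse power laws. We also treat the Landau operator
\[
Q(G,F)=\nabla_v\cdot\int\mathsf a(v-v_*)\big(G_*\nabla F-F(\nabla G)_*\big)dv_*,\qquad \mathsf a(z)=|z|^\gamma\big(|z|^2I-z\otimes z\big),
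\]
with $-3\le\gamma\le1$, and in that case put $s=1$. Throughout,
\[
\theta=\frac{2s}{1+2s},\qquad \kappa=\frac{1+\theta}2=\frac{4s+1}{4s+2}\in\Big(\frac12,\frac56\Big].
\]

Without a field, $C^\infty$ smoothing of sufficiently regular solutions was proved in \cite{CDH,AMUXY}, and under macroscopic bounds only in \cite{HS,IS}. The Poisson coupling is treated near a Maxwellian in \cite{Deng1,Deng2,Deng3}. For the Maxwell coupling, global solutions near a Maxwellian go back to \cite{Guo} for hard spheres. See \cite{DLYZ,FLLZ,CDL,XZGW} for non-cutoff kernels and \cite{Duan,Wang} for the Landau operator. The closest regularity result known to us is that of Yu \cite{Yu}, who obtains smoothing for the relativistic Landau-Maxwell system under an extra assumption on the field. We know of no earlier result giving the gain of regularity for \eqref{vlasov}-\eqref{maxwell}, or showing that rough particle data alone can prevent smoothing.

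\paragraph{Notations.}
Let $\Omega$ be relatively open in $[0,\infty)\times\R^3$. A \emph{classical solution} on $\Omega$ is a solution of \eqref{vlasov}-\eqref{maxwell} with the following properties.

(a) $U$ and $\nabla_xU$ are continuous on $\Omega$.

(b) $F_\pm\ge0$, and for $|\alpha|\le2$ the functions $\partial_{x,v}^\alpha F_\pm$ are continuous and $O(\jp v^{-k})$ for every $k$, locally uniformly in $(t,x)\in\Omega$.

(c) $\int(F_++F_-)\,dv>0$ on $\Omega$.

\noindent No boundary condition is imposed, so the whole space, the torus and the interior of a domain are all included.

Let $\cH^r$ be the space of $F$ such that $\jp v^kF\in H^r(\R^6)$ for all $k$. We say that $U\in C_tH^r_\loc$ in $\mathcal O\subset\Omega$ if $\zeta U\in C_tH^r$ for every $\zeta(t,x)\in C_c^\infty(\mathcal O)$, and similarly for other spaces. We put
\[
|h|_{p,k}=\|\jp{D_v}^p\jp v^kh\|_{L^2_v},\qquad \|h\|_{p,k}=\big\||h|_{p,k}\big\|_{L^2_x},\qquad |h|_k=|h|_{0,k},\qquad\|h\|_k=\|h\|_{0,k}.
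\]
Thus a single index is always a weight. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ denote the $L^2$ norm and product. In an estimate containing $k$ and $k'$, the even integer $k\ge0$ is arbitrary, and $k'$ is a sufficiently large even integer which depends on $k$ and may change from line to line.

The Fourier transform is unitary, $(\xi,\eta)$ is dual to $(x,v)$, and the \emph{spectrum} of a function is the support of its transform. Fix a smooth radial $0\le\chi_1\le1$, equal to $1$ on the unit ball and supported in the ball of radius $2$. For dyadic $R\ge2$ let $\chi_R(v)=\chi_1(v/R)-\chi_1(2v/R)$. For dyadic $\lambda\ge1$, let $\Delta_\lambda$ be the multiplier with the same radial profile $\chi_\lambda$ in $(\xi,\eta)\in\R^6$, and let $S_\lambda=\sum_{\lambda'\le\lambda}\Delta_{\lambda'}$. On functions of $x$ alone these are the usual dyadic operators. The standard facts (A1)-(A4) about them are listed in the Appendix.

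\paragraph{Main results.}
A function $F^0(v)$ is called \emph{non-degenerate} if
\begin{equation}\label{ND}
\text{for every }\omega\in\mathbb S^2,\quad \omega\cdot\nabla_vF^0\not\equiv0\ \text{ on the plane }\{v\cdot\omega=1\}.
\end{equation}
This holds for $\mu$, and for every function which is $C^1$-close to $\mu$ on the unit sphere. For an interval $I\ni t_0$, relatively open in $[0,\infty)$, and $0<L\le\infty$, consider the double light cone
\begin{equation}\label{cone}
\cC=\{(t,x):\ t\in I,\ |x-x_0|+|t-t_0|<L\}.
\end{equation}

\begin{Thm}\label{main1}
Let $(F_\pm,U)$ be a classical solution on $\Omega$, let $(t_0,x_0)\in\Omega$ with $t_0>0$, and let $r\ge1$.

(i) Suppose $\cC\subset\Omega\cap\{t>0\}$ and $U(t_0)\in H^r_\loc$ in $\{|x-x_0|<L\}$. Then, in $\cC$,
\begin{equation}\label{reg}
U\in C_tH^r_\loc,\qquad F_\pm\in C_t\cH^{r+\kappa}_\loc,\qquad J\in L^2_tH^{r+1}_\loc .
\end{equation}
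If $U(t_0)$ is $C^\infty$ in that ball, the solution is $C^\infty$ in $\cC\times\R^3$.

(ii) Conversely, suppose that for one of the two signs $F_\pm(t_0,x_0,\cdot)$ is non-degenerate and $F_\pm\in L^2_tH_x^{r+\kappa}L^2_v$ near $(t_0,x_0)$. Then \eqref{reg} holds near $(t_0,x_0)$.
\end{Thm}

At every non-degenerate point, therefore, the particles are exactly $\kappa$ derivatives smoother than the field. For Coulomb collisions $\kappa=5/6$. The bound on $J$ says that locally the field differs from a source-free wave by a term which is one derivative smoother. Condition \eqref{ND} cannot be dropped from (ii), since
\[
F_\pm=\mu(v-e_1),\qquad E=\varphi(x_1-t)e_2,\qquad B=\varphi(x_1-t)e_3
\]
is a classical solution for every $\varphi\in C^1(\R)$.

For the Cauchy problem the gain is twice as large.

\begin{Thm}\label{main2}
Let $m\ge2$ and let $(F_\pm,U)$ be a classical solution on $[0,T)\times\R^3$ with $F_\pm(0)\in\cH^m_\loc$ and $U(0)\in H^{m+\kappa}_\loc$. Then
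\[
U\in C([0,T);H^{m+\kappa}_\loc),\qquad F_\pm\in C((0,T);\cH^{m+2\kappa}_\loc).
\]
\end{Thm}

The last result shows that nothing more is true, even if the initial field vanishes.

\begin{Thm}\label{main3}
Let $m\ge6$ be an integer. There is a compactly supported $\Phi\in H^m(\R^6)$, smooth for $x\ne0$ and odd in $v_2$, with the following property. For $\varepsilon\ne0$, every classical solution on $[0,T)\times\R^3$ with
\begin{equation}\label{data}
F_\pm(0)=\mu\pm\varepsilon\Phi,\qquad E(0)=B(0)=0
\end{equation}
satisfies
\[
U(t)\notin H^r_\loc(\R^3)\qquad\text{for all }r>m+\kappa\text{ and all }t\in(0,T).
\]
If $F_+$ is non-degenerate at every $(t,x)$, then for such $r$ it is not locally in $L^2_tH^{r+\kappa}_xL^2_v$ on $I\times\R^3$, for any open interval $I\subset(0,T)$. The same holds for $F_-$.
\end{Thm}

For small $\varepsilon$ these solutions exist globally. Indeed, \cite[Theorem 1.1]{XZGW} with Knudsen number one covers all our Boltzmann kernels. It gives a global solution when $\mu^{-1/2}(F_\pm-\mu)$ and $U$ are initially small in a velocity-weighted $H^6$ norm and in $\dot H_x^{-\varrho}$, $1<\varrho<3/2$. The solution stays in the weighted $H^6$ space and stays small in $H^5$, so it is classical and non-degenerate. For Coulomb collisions and large $m$, see \cite{Duan,Wang}. Hence the analogue of the smoothing theorem of \cite{Deng1} is false for the Maxwell coupling. The existence results are not used in our proofs, and we make no claim about global existence for large data.

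We now describe the main points of the proofs. A light wave of frequency $\lambda$ and direction $\omega$ resonates with the particles on the Cherenkov plane $v\cdot\omega=1$. This resonance is a feature of the non-relativistic model; compare \cite{BGP}. Collisions broaden it to a layer of width $\lambda^{-1/(1+2s)}$. One therefore expects a response like $(i\lambda(v\cdot\omega-1)+\lambda^\theta)^{-1}$, whose local $L^2_v$ norm is of order $\lambda^{-\kappa}$.

To prove the upper bound we combine two multipliers in one energy functional. One gives the half derivative of velocity averaging \cite{GLPS}, by the commutator method of \cite{JLT}; see also \cite{AL}. The other gives the hypoelliptic rate $\lambda^\theta$ of \cite{Bouchut}, in the spirit of \cite{AHL,Deng1}. The nonlinear system is reduced to this linear estimate by paralinearization \cite{Bony}.

The lower bound cannot be read from the formula above. When $s<1/2$, the Lorentz force sweeps particles through the layer before collisions act. We argue instead with a flux in the variable $\eta$: the resonance injects a definite flux at $|\eta|\approx1$, and it cannot be dissipated before $|\eta|\approx\lambda^{1/(1+2s)}$. For Theorem \ref{main3} we reverse the mechanism. The data are thin modulated beams moving at the speed of light, chosen so that their emitted field can be computed. They radiate before collisions destroy them.

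Section 2 contains the estimates on $Q$ and on Maxwell's equations, and Section 3 the linear estimate. Theorems \ref{main1}(i) and \ref{main2} are proved in Section 4, Theorem \ref{main1}(ii) in Section 5, and Theorem \ref{main3} in Section 6.

\section{Preliminaries}
A function $G(v)$ is \emph{admissible} if $\int G\,dv\ge c_0>0$ and $0\le G\le C_k\jp v^{-k}$ for all $k$. Estimates for admissible $G$ depend on $G$ only through these constants.

\begin{Lem}\label{lemQ}
There is an even integer $M\ge2$ for which the following hold.

(i) For arbitrary $G$, $\ |Q(G,h)|_{-s,k}\lesssim|G|_{k'}|h|_{s,k'}$. For $k=0$ one may take $k'=M$.

(ii) If $G$ is admissible and $h$ is supported in $|v|\le2R$, then
\[
(Q(G,h),h)\le-cR^{-M}|h|_{s,0}^2+CR^M|h|_0^2 .
\]

(iii) If $G$ is admissible, then
\[
\big|\big(\chi_RQ(G,g)-Q(G,\chi_Rg),\phi\big)\big|\lesssim R^{-k}|g|_{k'}|\phi|_{s,M}.
\]
\end{Lem}
\begin{proof}
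For the Boltzmann operator we use \cite[Theorems 1.1 and 1.2]{He}. The first states that
\[
|(Q(G,h),\phi)|\le C(G)|h|_{s,w_1}|\phi|_{s,w_2}\qquad\text{if }w_1+w_2=\gamma+2s,
\]
where $C(G)$ is a constant times a sum of polynomially weighted $L^1$ and $L^2$ norms of $G$. The second states that
\[
(Q(G,h),h)\le-c|h|_{s,\gamma/2}^2+C|h|^2_{\gamma/2}
\]
if $G\ge0$ has mass bounded below, and energy, entropy and weighted $L^p$ norms bounded above. These give (i), with $w_2=-k$, and (ii).

Write $\mathcal B=|v-v_*|^\gamma b$. By the weak form of $Q$, the product in (iii) equals
\begin{equation}\label{comm}
\int\mathcal BG_*g(\chi_R'-\chi_R)(\phi'-\phi)+\int\mathcal BG_*g\phi(\chi_R'-\chi_R),
\end{equation}
with integration in $(v,v_*,\sigma)$. On the segment $[v,v']$, the first and second derivatives of $\chi_R$ are $O(\epsilon_R)$, where $\epsilon_R=R^{-k}\jp v^k\jp{v_*}^k$. Also $\int b\,(v'-v)\,d\sigma$ is a constant multiple of $v-v_*$. Taylor's formula gives
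\[
\int b\,(\chi'_R-\chi_R)^2d\sigma\lesssim\epsilon_R^2|v-v_*|^2,\qquad
\Big|\int b\,(\chi_R'-\chi_R)d\sigma\Big|\lesssim\epsilon_R\big(|v-v_*|+|v-v_*|^2\big).
\]
By (i) and the cancellation lemma of \cite{ADVW}, which identifies $\int\mathcal BG_*(\phi'^2-\phi^2)$ with the last term below,
\[
\int\mathcal BG_*(\phi'-\phi)^2=-2(Q(G,\phi),\phi)+C_b\iint|v-v_*|^\gamma G_*\phi^2\lesssim|\phi|_{s,M}^2 .
\]
Now (iii) follows from \eqref{comm} by the Cauchy-Schwarz inequality.

For the Landau operator, $Q(G,h)=\nabla\cdot(A\nabla h-\mathbf bh)$ with $A=\mathsf a*G$ and $\mathbf b=\nabla\cdot A$. We have $|A|\lesssim\jp v^3|G|_6$ and $|\mathbf b|\lesssim\jp v^2|G|_6+|\cdot|^{-2}*|G|$. The last function has $L^6$ norm $O(|G|_0)$, and $H^1\subset L^3$. This gives (i).

If $G$ is admissible, then $A$, $\mathbf b$ and $\nabla\cdot\mathbf b$ are $O(\jp v^3)$. Moreover, for any line, a fixed part of the mass of $G$ lies in a fixed ball and at a fixed distance from the line. Taking the line $v+\R e$ shows that $Ae\cdot e\gtrsim\jp v^{-3}$ for $|e|=1$. Thus (ii) follows from
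\[
(Q(G,h),h)=-\int A\nabla h\cdot\nabla h-\frac12\int(\nabla\cdot\mathbf b)h^2.
\]
Finally, the product in (iii) equals
$\int g\,[\nabla\cdot(\phi A\nabla\chi_R)+A\nabla\chi_R\cdot\nabla\phi+\phi\,\mathbf b\cdot\nabla\chi_R]$, which has the required bound.
\end{proof}

\begin{Lem}\label{lemM}
Let $(F_\pm,U)$ be a classical solution on a cone \eqref{cone}. For $\zeta\in C_c^\infty(\cC)$ there is $\zeta'\in C_c^\infty(\cC)$ such that, for every $n$,
\[
\|\Delta_\lambda(\zeta U)(t)\|\lesssim\sum_{\lambda'}\min\Big(\frac\lambda{\lambda'},\frac{\lambda'}\lambda\Big)^n\Big(\|\Delta_{\lambda'}(\zeta'U)(t_0)\|+\Big|\int_{t_0}^t\|\Delta_{\lambda'}(\zeta'J)\|\,dt'\Big|\Big).
\]
\end{Lem}
\begin{proof}
The operator $\mathcal A(E,B)=(\nabla\times B,-\nabla\times E)$ generates a unitary group, which commutes with $\Delta_\lambda$ and propagates at speed at most one. The domain of dependence of $\operatorname{supp}\zeta$, taken towards the slice $t=t_0$, is compact in $\cC$. Let $\zeta'=1$ near it. Then $\zeta U=\zeta\tilde U$, where
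\[
\tilde U(t)=e^{(t-t_0)\mathcal A}(\zeta'U)(t_0)-\int_{t_0}^te^{(t-t')\mathcal A}(\zeta'J,0)(t')\,dt'.
\]
The estimate follows from (A3).
\end{proof}

\section{Linear Estimate}
In this section $G(t,x,\cdot)$ is admissible uniformly in $(t,x)$, the field $V(t,x)\in\R^6$ and its gradient $\nabla_xV$ are bounded, and
\[
\cP=\partial_t+v\cdot\nabla_x+K_V\cdot\nabla_v-Q(G,\cdot).
\]
The unknowns are real, continuous in time for all the norms $\|\cdot\|_{1,k}$, and $C^1$ in time for all the norms $\|\cdot\|_k$. We fix $\lambda\ge32$ and put $\Lambda=\lambda^{1/(1+2s)}$, so that
\[
\Lambda^{2s}=\lambda/\Lambda=\lambda^\theta,\qquad\lambda^{1+\theta}=\lambda^{2\kappa}.
\]
The dissipation norm and its dual are defined by
\[
\mathsf d(\eta)=\jp\eta^{2s}+\lambda^\theta+\lambda\jp\eta^{-2},\quad
\tn h_k=\|\mathsf d^{1/2}(D_v)\jp v^kh\|,\quad\|h\|_{*,k}=\|\mathsf d^{-1/2}(D_v)\jp v^kh\| .
\]
From the definition, and since $v\jp v^{-4}\in H^1$,
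\begin{gather}
\|h\|_{*,k}\le\min\big(\|h\|_{-s,k},\ \lambda^{-\theta/2}\|h\|_k,\ \lambda^{-1/2}\|h\|_{1,k}\big),\label{dual}\\
\lambda^{1/2}\Big\|\int vh\,dv\Big\|\lesssim\tn h_4 .\label{avg}
\end{gather}
We have $\mathsf d(\eta+\eta')\lesssim\mathsf d(\eta)\jp{\eta'}^2$ uniformly in $\lambda$. Hence multiplication by $w(v)$ satisfies
\begin{equation}\label{mult}
\tn{wh}_0\lesssim\tn h_0\int\jp\eta|\hat w|\,d\eta .
\end{equation}
For $w=v^\alpha\jp v^{-k}\chi_R$ the integral is $O(R^{|\alpha|-k})$.

\begin{Lem}\label{lemI}
Let $\fm:\R^3\to\R^3$ be odd, with $|\partial^\alpha\fm|\le C_\alpha\jp\eta^{-|\alpha|}$, and let $\cM$ be the multiplier $\lambda^{-1}\xi\cdot\fm(\eta)$. If $h$ has spectrum in $|\xi|\le2\lambda$, then
\[
\frac d{dt}(\cM h,h)+\frac1\lambda\int\xi\cdot D\fm(\eta)\xi\,|\hat h|^2\,d\xi d\eta=2\big(\cP h+Q(G,h),\cM h\big)+\mathrm{Err},
\]
where $|\mathrm{Err}|\lesssim\|V\|_{W^{1,\infty}_x}\|h\|_2\big(\|h\|_0+\lambda^{-1}\|\nabla_vh\|_0\big)$.
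\end{Lem}
\begin{proof}
The transform of $v\cdot\nabla_x$ is $-\xi\cdot\nabla_\eta$, which produces the integral. The operator $X=K_V\cdot\nabla_v$ is skew-adjoint, so $\mathrm{Err}=-([\cM,X]h,h)$. We have
\[
[\cM,X]=\lambda^{-1}\sum_j\Big(D_{x_j}[\fm_j(D_v),X]+K_{D_{x_j}V}\cdot\nabla_v\,\fm_j(D_v)\Big).
\]
Only the magnetic part of $X$ contributes to $[\fm_j(D_v),X]$. For each $x$ this commutator is a multiplier in $\eta$, bounded by $|V||\eta||\nabla\fm_j|\lesssim|V|$. Moving $D_{x_j}$ to the other factor gives the claim.
\end{proof}

We shall build $\fm$ from $\fp(\eta)=\eta/(1+\jp\eta)$. As symmetric matrices,
\begin{equation}\label{Dp}
D\fp=\frac{I}{1+\jp\eta}-\frac{\eta\otimes\eta}{\jp\eta(1+\jp\eta)^2}\ge\frac I{4\jp\eta^2}.
\end{equation}
The functions $\fp(\eta/a)$ satisfy the hypothesis of Lemma \ref{lemI} uniformly in $a\ge1$.

\begin{Thm}\label{linear}
Let $g$ have spectrum in $\{|\xi|\le2\lambda,\ |(\xi,\eta)|\ge\lambda/2\}$. If $V\not\equiv0$, assume also that $|\eta|\le2\lambda$ on the spectrum. Let $\varpi=1$ or $\varpi=\varpi_\tau=(1+\lambda^\theta|t-\tau|)^{-4}$. Then
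\[
\sup_{[0,T]}\varpi\|g\|_k^2+\int_0^T\varpi\tn g_k^2\,dt\lesssim\varpi(0)\|g(0)\|_{k'}^2+\int_0^T\varpi\big(\|\cP g\|_{*,k'}^2+\|g\|_{k'}^2\big)dt,
\]
uniformly in $\lambda$, $\tau$ and $T$.
\end{Thm}
\begin{proof}
Fix an even $n>6M+k$, and take $k'$ large in terms of $n$. Put
\[
h=\chi_Rg,\qquad\cN=\|\cP g\|_{*,k'}+\|g\|_{k'},\qquad\fm(\eta)=\fp(\eta)+\fp(\eta/\Lambda).
\]

Step 1. We have
\[
\cP h=\chi_R\cP g+(K_V\cdot\nabla\chi_R)g+\chi_RQ(G,g)-Q(G,\chi_Rg).
\]
By \eqref{mult} and Lemma \ref{lemQ}(iii), $|(\cP h,\phi)|\lesssim R^{-n}\cN\tn\phi_M$. The weight $\jp v^M$ is a differential operator in $\eta$, and the symbol of $\cM$ has bounded $\eta$-derivatives of all orders on $|\xi|\le2\lambda$. So $\tn h_M+\tn{\cM h}_M\lesssim R^M\tn h_0$, and
\begin{equation}\label{src}
|(\cP h,h)|+|(\cP h,\cM h)|\lesssim R^{M-n}\cN\tn h_0 .
\end{equation}

Step 2. Let $\mathcal D=\lambda^{-1}\int\xi\cdot D\fm\,\xi\,|\hat h|^2\ge0$. We claim that
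\begin{equation}\label{coer}
\tn h_0^2\lesssim\|h\|_{s,0}^2+\mathcal D+R^{-2n}\cN^2 .
\end{equation}
Where $|\xi|\ge\lambda/8$, \eqref{Dp} gives
\[
\lambda^{-1}\xi\cdot D\fm\,\xi+\jp\eta^{2s}\gtrsim\lambda\jp\eta^{-2}+\lambda^\theta\jp{\eta/\Lambda}^{-2}+\jp\eta^{2s}\gtrsim\mathsf d(\eta).
\]
Where $|\eta|\ge\lambda/8$, we have $\mathsf d\lesssim\jp\eta^{2s}$. In the remaining region $|(\xi,\eta)|\le\lambda/4$ and $\mathsf d\lesssim\lambda^2$. Write $h=w\cdot\jp v^ng$ with $w=\chi_R\jp v^{-n}$. The spectrum of $\jp v^ng$ lies in $|(\xi,\eta)|\ge\lambda/2$, so only the frequencies of $w$ above $\lambda/4$ contribute to that region. There $\hat h$ has $L^2$ norm $O(\lambda^{-1}R^{-n}\|g\|_n)$. This proves \eqref{coer}.

Step 3. Lemma \ref{lemQ}(ii) gives
\begin{equation}\label{energy}
\frac d{dt}\|h\|^2+cR^{-M}\|h\|_{s,0}^2\le CR^M\|h\|^2+2(\cP h,h).
\end{equation}
In Lemma \ref{lemI} we have $|(Q(G,h),\cM h)|\lesssim R^M\|h\|_{s,0}^2$, and $|\mathrm{Err}|\lesssim R^{-2n}\cN^2$ by (A2). Set
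\[
\mathcal E=\|h\|^2+\nu(\cM h,h),\qquad\nu=c_1R^{-2M},
\]
with $c_1$ small. Then $\mathcal E\approx\|h\|^2$. Add $\nu$ times the identity of Lemma \ref{lemI} to \eqref{energy}, and use \eqref{src}, \eqref{coer} and Young's inequality. The result is
\[
\mathcal E'+c\nu\tn h_0^2\le CR^{4M-2n}\cN^2 .
\]
If $\varpi=1$, integrate this. If $\varpi=\varpi_\tau$, multiply first by $\tilde\varpi=(1+c_2\nu\lambda^\theta|t-\tau|)^{-4}$. Since $|\tilde\varpi'|\le4c_2\nu\lambda^\theta\tilde\varpi$ and $\lambda^\theta\mathcal E\lesssim\tn h_0^2$, the term $\tilde\varpi'\mathcal E$ is absorbed for small $c_2$. Also $\varpi\le\tilde\varpi\lesssim R^{8M}\varpi$. In both cases
\[
\sup\varpi\|h\|^2+\int\varpi\tn h_0^2\lesssim R^{14M-2n}\Big(\varpi(0)\|g(0)\|_{k'}^2+\int\varpi\cN^2\Big).
\]
The same estimate holds with $n+M$ in place of $n$, after enlarging $k'$. Take square roots of that version, multiply by $R^k$ and sum over dyadic $R$.
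\end{proof}

\section{Regularity}\label{secreg}
We treat two settings together. In the \emph{interior setting}, $\mathcal O$ is an open subset of $\Omega\cap\{t>0\}$, and $\lambda^{-m}$ is to be read as $0$. In the \emph{Cauchy setting}, $\mathcal O=[0,T)\times\R^3$ and the hypotheses of Theorem \ref{main2} hold. For $q\ge1$ put
\[
\mathsf e_\lambda(t)=\lambda^{-m}\jp{\lambda^\theta t}^{-2}+\lambda^{-q-\kappa}.
\]
We say that $\mathbf P(q)$ holds in $\mathcal O$ if, for every $\zeta\in C_c^\infty(\mathcal O)$ and every $k$, uniformly in $t$ and $\lambda$,
\[
\|\Delta_\lambda(\zeta U)(t)\|\lesssim\lambda^{-q},\qquad\|\Delta_\lambda(\zeta F_\pm)(t)\|_k\lesssim\mathsf e_\lambda(t).
\]
Every classical solution satisfies $\mathbf P(1)$, because $1+\kappa<2$. Note that $\sum_{\lambda'\ge\lambda/16}\mathsf e_{\lambda'}\lesssim\mathsf e_\lambda$. It suffices to consider $\lambda\ge32$.

Fix a sign and cutoffs $\zeta,\zeta_1\in C_c^\infty(\mathcal O)$, with $0\le\zeta_1\le1$ and $\zeta_1=1$ near $\operatorname{supp}\zeta$. Define $\cP$ with
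\[
V=\pm\zeta_1U,\qquad G=\zeta_1(F_++F_-)+(1-\zeta_1)\mu .
\]
These satisfy the assumptions of Section 3. Put
\begin{equation}\label{defs}
f=\zeta_1F_\pm,\qquad g=\Delta_\lambda(\zeta f),\qquad W=\Delta_\lambda(\zeta V),\qquad S=-K_W\cdot\nabla_vf .
\end{equation}
Since $f$ is $C^2$ and decays rapidly in $v$,
\begin{equation}\label{Sbound}
\|S\|_{1,k}\lesssim\|W\|,
\end{equation}
with a constant independent of $\zeta$.

\begin{Lem}\label{para}
If $\mathbf P(q)$ holds, then $\cP g=S+\cR$ with $\|\cR(t)\|_{-s,k}\lesssim\mathsf e_\lambda(t)$.
\end{Lem}
\begin{proof}
Let $y=\zeta f$, so that $\cP y=(\partial_t\zeta+v\cdot\nabla_x\zeta)f$. By $\mathbf P(q)$ and (A2), $\|\Delta_\lambda\cP y\|_k\lesssim\mathsf e_\lambda$. It remains to compute $[\cP,\Delta_\lambda]y$. Split
\[
V=V^\lo+V^\hi,\qquad G=G^\lo+G^\hi,\qquad V^\lo=S_{\lambda/16}V,\qquad G^\lo=S_{\lambda/16}G,
\]
and let $\tilde y=\sum_{\lambda/4\le\lambda'\le4\lambda}\Delta_{\lambda'}y$. Let $\mathsf k_\lambda$ be the kernel of $\Delta_\lambda$, and $T_w$ the translation by $w\in\R^6$.

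\emph{Low frequencies.} By (A2) and (A4), we may replace $y$ by $\tilde y$ in the commutators with $v\cdot\nabla_x+K_{V^\lo}\cdot\nabla_v$ and with $Q(G^\lo,\cdot)$. The coefficients of the first operator have gradient $O(\jp v)$. By (A1), its commutator is bounded in $\|\cdot\|_k$ by $\lambda^{-1}\|\nabla_{x,v}\tilde y\|_{k'}\lesssim\mathsf e_\lambda$. For the second, translation invariance gives
\[
\Delta_\lambda Q(G^\lo,\tilde y)-Q(G^\lo,\Delta_\lambda\tilde y)=\int\mathsf k_\lambda(w)\,Q\big(T_wG^\lo-G^\lo,T_w\tilde y\big)\,dw .
\]
Here $\sup_x|T_wG^\lo-G^\lo|_{k'}\lesssim|w|\jp w^{k'}$. By Lemma \ref{lemQ}(i), the integral is bounded in $\|\cdot\|_{-s,k}$ by $\lambda^{-1}\|\tilde y\|_{s,k'}\lesssim\mathsf e_\lambda$.

\emph{High frequencies of $G$.} The terms $\mu-\zeta_1\mu$ of $G$ contribute $O(\lambda^{-\infty})$. The rest of $G^\hi$ has $\|\cdot\|_{k'}$ norm $O(\mathsf e_\lambda)$, and $\sup_x(|y|_{s,k'}+|g|_{s,k'})\lesssim1$. By Lemma \ref{lemQ}(i), $\Delta_\lambda Q(G^\hi,y)$ and $Q(G^\hi,g)$ are both $O(\mathsf e_\lambda)$ in $\|\cdot\|_{-s,k}$.

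\emph{High frequencies of $V$.} Since $\|V^\hi\|_{L^\infty}\lesssim\lambda^{-1}$, we have $\|K_{V^\hi}\cdot\nabla_vg\|_k\lesssim\mathsf e_\lambda$. The only term left is $-\Delta_\lambda(K_{V^\hi}\cdot\nabla_vy)=-\Delta_\lambda(V^\hi\cdot\zeta Y)$, where $Y=(\nabla_vf,\nabla_vf\times v)$. The function $Y$ and its gradient are bounded and decay rapidly in $v$. Also $\Delta_\lambda V^\hi=\Delta_\lambda V$ and $\|V^\hi\|\lesssim\lambda^{-q}$. By (A1) and then (A3),
\[
\Delta_\lambda(V^\hi\cdot\zeta Y)=\zeta\Delta_\lambda V\cdot Y+O(\lambda^{-1-q})=W\cdot Y+O(\lambda^{-1-q})
\]
in $\|\cdot\|_k$. Since $W\cdot Y=-S$ and $\kappa<1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1}(i) and \ref{main2}]
In the interior setting take $\mathcal O=\cC$. In the Cauchy setting put $r=m+\kappa$, and regard $\mathcal O$ as a cone with $t_0=0$ and $L=\infty$. Below, $(c_\lambda)$ denotes various square summable sequences.

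Assume $\mathbf P(q)$ with $1\le q\le r$. We have $\int\varpi_\tau\,dt\lesssim\lambda^{-\theta}$ and $\int\varpi_\tau\mathsf e_\lambda^2\,dt\lesssim\lambda^{-\theta}\mathsf e_\lambda(\tau)^2$. Theorem \ref{linear}, Lemma \ref{para}, \eqref{dual} and \eqref{Sbound} therefore give
\begin{equation}\label{key}
\|g(\tau)\|_k+\Big(\int\varpi_\tau\tn g_k^2\,dt\Big)^{1/2}\lesssim c_\lambda\lambda^{-m}\jp{\lambda^\theta\tau}^{-2}+\lambda^{-\kappa}\sup_t\|W\|+\lambda^{-q-\kappa-\theta/2}.
\end{equation}
By \eqref{avg} and (A2), the integral of $\|\Delta_\lambda(\zeta J)\|$ over $[\tau,\tau+\lambda^{-\theta}]$ is at most $C\lambda^{-\kappa}$ times the right side of \eqref{key}. We sum over $O(\lambda^\theta)$ such intervals and use $\|W\|\lesssim\lambda^{-q}$ and $2\kappa-\theta=1$. For every $\tau\ge0$ this yields
\begin{equation}\label{current}
\int_{t\ge\tau}\|\Delta_\lambda(\zeta J)\|\,dt\lesssim c_\lambda\lambda^{-m-\kappa}\jp{\lambda^\theta\tau}^{-1}+\lambda^{-q-1}.
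\end{equation}
This holds for every cutoff, so Lemma \ref{lemM} gives
\begin{equation}\label{Wb}
\sup_t\|W\|\lesssim c_\lambda\lambda^{-r}+\lambda^{-q-1}.
\end{equation}
Inserting this into \eqref{key}, we obtain
\begin{equation}\label{gb}
\|g(\tau)\|_k\lesssim\lambda^{-m}\jp{\lambda^\theta\tau}^{-2}+c_\lambda\lambda^{-r-\kappa}+\lambda^{-q-\kappa-\theta/2}.
\end{equation}
Thus $\mathbf P(q)$ implies $\mathbf P(\min\{r,q+\theta/2\})$, and $\mathbf P(r)$ holds after finitely many steps.

Now take $q=r$. By \eqref{Wb}, the dyadic series of $\zeta U$ converges in $C_tH^r$. In the interior setting, \eqref{gb} shows likewise that $\zeta F_\pm\in C_t\cH^{r+\kappa}$. In that setting, Theorem \ref{linear} with $\varpi=1$ and \eqref{avg} also give
\[
\lambda^{1/2}\|\Delta_\lambda(\zeta J)\|_{L^2_{t,x}}\lesssim c_\lambda\lambda^{-r-1/2}+\lambda^{-r-\kappa}.
\]
Since $\kappa>1/2$, this completes \eqref{reg}. If \eqref{reg} holds for all $r$, the equations give all time derivatives by induction, because $Q$ is continuous on the Schwartz space by Lemma \ref{lemQ}(i) and (A4).

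In the Cauchy setting we have proved the statement on $U$. The statement on $F_\pm$ follows from Theorem \ref{main1}(i) with $I=(0,T)$ and $L=\infty$.
\end{proof}

For the Poisson coupling, $\nabla\times E=0$ and $\nabla\cdot E=\rho$ give $\sup_t\|W\|\lesssim\lambda^{-q-1}$ directly, in the interior setting. The iteration then never stops. So the proof also shows that classical solutions of the Vlasov-Poisson-Boltzmann system, of any size, are smooth in $(x,v)$ for $t>0$.

\section{Optimality}
We first express \eqref{ND} as an ellipticity property. For $p\in\R$, $\omega\in\mathbb S^2$ and $w=(\mathbf e,\mathbf h)\in\mathbb C^6$, put
\begin{gather*}
\mathcal I(p,\omega;w)=\int_{v\cdot\omega=p}|K_w\cdot\nabla F^0|^2\,dS(v),\\
\ell(p,\omega)w=\big(p\,\mathbf e+\omega\times\mathbf h,\ p\,\mathbf h-\omega\times\mathbf e,\ \omega\cdot\mathbf e,\ \omega\cdot\mathbf h\big).
\end{gather*}
Thus $\ell$ is the symbol of Maxwell's equations at phase velocity $p$.

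\begin{Lem}\label{ell}
Let $F^0\in C^2$ decay rapidly together with its derivatives, and satisfy \eqref{ND}. Then $|w|^2\lesssim\mathcal I(p,\omega;w)+|\ell(p,\omega)w|^2$, uniformly in $(p,\omega)$.
\end{Lem}
\begin{proof}
For $|p|\ge2$ we have $|\ell w|\ge|w|$. For $|p|\le2$, by compactness it suffices to show that the right side is positive when $w\ne0$. If $\ell w=0$ and $w\neq0$, then $p=\pm1$, $\mathbf h=p\,\omega\times\mathbf e$, $\omega\cdot\mathbf e=0$ and $\mathbf e\ne0$. On the plane $v\cdot\omega=p$ we then have $K_w=p\,(v\cdot\mathbf e)\,\omega$. The factor $v\cdot\mathbf e$ vanishes only on a null subset of this plane. So $\mathcal I>0$ by \eqref{ND} for the direction $p\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(ii)]
Suppose that $\mathbf P(q)$ holds near $z_0=(t_0,x_0)$, and let $q'=\min\{r,q+\theta/4\}$. We shall show that $U\in L^2_tH^{q'}$ near $z_0$. Then $U(t_1)\in H^{q'}$ on a fixed ball about $x_0$ for some $t_1$ arbitrarily close to $t_0$. Part (i), in a cone centred at $(t_1,x_0)$, gives \eqref{reg} with exponent $q'$ near $z_0$, and hence $\mathbf P(q')$. Starting from $q=1$, finitely many steps prove the theorem.

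We use \eqref{defs} for the species in the hypothesis, and let $F^0=F_\pm(z_0,\cdot)$. In this proof \emph{all norms and products include integration in $t\in\R$}. We fix $\zeta_1$ first, then a large number $a$, and then $\zeta$, equal to $1$ near $z_0$ and with small support. Implicit constants do not depend on $a$ or $\zeta$. The symbol $o(1)$ refers to $\lambda\to\infty$ with $a$ and $\zeta$ fixed.

Put
\[
u=\|W\|+C_\zeta\lambda^{-q-\theta/2},\qquad
A=\lambda^\kappa\big\|\mathbf 1_{|\eta|\le2\Lambda}\,\hat g\big\|,\qquad
Z=\lambda a^{-1/2}\big\|\jp{D_v/a}^{-1}g\big\| .
\]
If $C_\zeta\ge1$ is large, Lemma \ref{para} and Theorem \ref{linear} with $\varpi=1$ give
\begin{equation}\label{upper}
\|\cR\|_{-s,0}+\|g\|_{s,M}\lesssim\lambda^{-1/2}u,\qquad\|g\|_M\lesssim\lambda^{-\kappa}u .
\end{equation}
In particular $A\lesssim u$. For large $\lambda$, the part of the spectrum of $g$ with $|\eta|\le2\Lambda$ lies in $\lambda/4\le|\xi|\le2\lambda$. The hypothesis on $F_\pm$ therefore gives $\sum_\lambda\lambda^{2r}A^2<\infty$. So it suffices to prove, for large $\lambda$, that
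\begin{equation}\label{goal}
\|W\|\lesssim A+C_\zeta\lambda^{-q-\theta/2}.
\end{equation}

Step 1. We show that
\begin{equation}\label{st1}
\|W\|^2\lesssim Zu+\big(a^{-1/2}+o(1)\big)u^2 .
\end{equation}
Let $S^0=-K_W\cdot\nabla F^0$. The function $\nabla_vf$ is continuous in $(t,x)$ for the norm $|\cdot|_2$, and $W$ is $O(\lambda^{-\infty})$ in $L^2$ outside any neighbourhood of $\operatorname{supp}\zeta$. We choose that support so small that
\[
\|S-S^0\|\le a^{-1}u\qquad\text{for large }\lambda .
\]
Let a tilde denote the Fourier transform in $(t,x)$, with dual variables $(\tau,\xi)$. Put $\omega=\xi/|\xi|$, $p=-\tau/|\xi|$ and $y=v\cdot\omega-p$. Take an even $0\le\beta\in C_c^\infty(\R)$ with integral one, and define a real test function $\phi$ by
\[
\tilde\phi=\beta(ay)\,\tilde S^0 .
\]
We have $|\tilde S^0|+|\nabla_v\tilde S^0|\lesssim|\tilde W|\jp v^{-k}$. It follows that
\begin{equation}\label{phib}
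\|\phi\|\lesssim a^{-1/2}u,\qquad\|\phi\|_{1,0}\lesssim a^{1/2}u,\qquad\big\|\jp{D_v/a}\big(ay\beta(ay)\tilde S^0\big)\big\|\lesssim a^{-1/2}u,
\end{equation}
and that $\mathcal I(p,\omega;w)$ is Lipschitz in $p$ with constant $O(|w|^2)$. Hence
\[
a\,(S^0,\phi)=\int\mathcal I(p,\omega;\tilde W)\,d\tau d\xi+O(a^{-1}u^2).
\]
The field $\zeta U$ solves Maxwell's equations with sources made of $\zeta J$, $\zeta\rho$ and $(\partial\zeta)U$. By $\mathbf P(q)$, $\|\ell(p,\omega)\tilde W\|=O_\zeta(\lambda^{-q-1})=o(1)u$. Lemma \ref{ell} now gives
\begin{equation}\label{inj}
\|W\|^2\lesssim a\,(S^0,\phi)+\big(a^{-1}+o(1)\big)u^2 .
\end{equation}
On the other hand, by Lemma \ref{para},
\[
(S^0,\phi)=(S^0-S,\phi)+\big((\partial_t+v\cdot\nabla_x)g,\phi\big)+\big(K_V\cdot\nabla_vg-Q(G,g)-\cR,\phi\big).
\]
The first term is $O(a^{-3/2}u^2)$. The symbol of $\partial_t+v\cdot\nabla_x$ is $i|\xi|y$, so the last bound in \eqref{phib} shows that the second term is $O(a^{-1}Zu)$. The third is $O(a^{1/2}\lambda^{-1/2}u^2)$ by \eqref{upper}, \eqref{phib}, Lemma \ref{lemQ}(i) and an integration by parts in $v$. Together with \eqref{inj}, this proves \eqref{st1}.

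Step 2. We show that
\begin{equation}\label{st2}
Z\lesssim(Au)^{1/2}+\big(a^{-1/2}+o(1)\big)u .
\end{equation}
Apply Lemma \ref{lemI} to $g$ with $\fm(\eta)=\fp(\eta/a)\chi_1(\eta/\Lambda)$, integrate in $t$, and multiply by $\lambda$. The error is $O(\lambda\|g\|_2^2)=o(1)u^2$ by \eqref{upper}. Thus
\begin{equation}\label{flux}
\int\xi\cdot D\fm\,\xi\,|\hat g|^2=2\lambda(S,\cM g)+2\lambda\big(\cR+Q(G,g),\cM g\big)+o(1)u^2 .
\end{equation}
By \eqref{Dp} and $\lambda^2/\Lambda=\lambda^{2\kappa}$, on the spectrum of $g$ we have
\[
\xi\cdot D\fm\,\xi\ge c\lambda^2a^{-1}\jp{\eta/a}^{-2}\mathbf 1_{|\eta|\le\Lambda}-C\lambda^{2\kappa}\mathbf 1_{|\eta|\le2\Lambda}.
\]
The region $|\eta|\ge\Lambda$ contributes at most $a\lambda^2\Lambda^{-2}\|g\|^2\lesssim a\Lambda^{-1}u^2$ to $Z^2$. So the left side of \eqref{flux} is at least $cZ^2-CA^2-o(1)u^2$.

Since $\fp(0)=0$, we have $\jp\eta^{-1}|\fp(\eta/a)|\lesssim a^{-1}\jp{\eta/a}^{-1}$. By \eqref{Sbound},
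\[
\lambda|(S,\cM g)|\lesssim a^{-1/2}uZ.
\]
Finally $\|\cM g\|_{s,0}\lesssim\Lambda^s\lambda^{-\kappa}A=\lambda^{-1/2}A$, so the second term on the right of \eqref{flux} is $O(Au)$ by \eqref{upper}. Using $A\lesssim u$, we get $Z^2\lesssim Au+a^{-1/2}uZ+o(1)u^2$. This is \eqref{st2}.

Step 3. By \eqref{st1} and \eqref{st2},
\[
\|W\|^2\lesssim A^{1/2}u^{3/2}+\big(a^{-1/2}+o(1)\big)u^2.
\]
For $a$ large and then $\lambda$ large, Young's inequality gives $\|W\|\le CA+u/2$. This implies \eqref{goal}.
\end{proof}

\section{Radiation from Rough Data}
For functions of $v$ alone, let $|\cdot|_{*,k}$ be the analogue of $\|\cdot\|_{*,k}$, and put
\[
\cL=i\lambda(v_1-1)-Q(2\mu,\cdot).
\]

\begin{Lem}\label{resolvent}
There is $k_0$ such that, if $|\Xi|_{1,k}<\infty$ for all $k$, then
\[
\lambda^{1/2}\Big|\int v\,\Xi\,dv\Big|\lesssim|\cL\Xi|_{*,k_0}+|\Xi|_{k_0+2}.
\]
\end{Lem}
\begin{proof}
Fix a Schwartz function $\alpha_0(x)\ne0$ with spectrum in the unit ball, and let $g=e^{i\lambda(x_1-t)}\alpha_0\Xi$. With $V=0$ and $G=2\mu$, we have $\cP g=e^{i\lambda(x_1-t)}(\alpha_0\cL\Xi+v\cdot\nabla\alpha_0\,\Xi)$. Apply Theorem \ref{linear} with $T=1$ and $\varpi=1$ to the real and imaginary parts of $g$, and use \eqref{avg}.
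\end{proof}

\paragraph{The data.}
For $n\ge5$ let $\lambda=\lambda_n=2^n$, $x_n=(1/n,0,0)$ and $d_n=1/(20n^2)$. The balls $|x-x_n|\le4d_n$ are disjoint and lie in $|x|<1$. Take $0\le\alpha\not\equiv0$ and $\Psi$ smooth, real and supported in the unit ball of $\R^3$, with $\Psi$ odd in $v_2$ and $\int v_2\Psi\,dv=1$. Put
\[
\alpha_n(x)=\alpha\Big(\frac{x-x_n}{d_n}\Big),\qquad
\psi_n(v)=\lambda^{-m-\theta}\Lambda^{1/2}\Psi\big(\Lambda(v_1-1),v_2,v_3\big),\qquad
\phi_n=\chi_1(v/4)\,\cL\psi_n .
\]
Then $\psi_n$ is supported in $|v|\le3$, and for $p\ge0$
\begin{equation}\label{psi}
|\psi_n|_{p,k}\lesssim\lambda^{-m-\theta}\Lambda^p,\qquad\int v_2\psi_n\,dv=\lambda^{-m-\theta}\Lambda^{-1/2}=\lambda^{-m-\kappa}.
\end{equation}
We claim that, for integers $j\ge0$,
\begin{equation}\label{phin}
|\phi_n|_{j,k}\lesssim\lambda^{-m}\Lambda^j,\qquad|\cL\psi_n-\phi_n|_{-s,k}\lesssim\lambda^{-m-\theta}.
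\end{equation}
Indeed, $\lambda(v_1-1)\psi_n$ is $\lambda^\theta$ times a function of the same form as $\psi_n$. Lemma \ref{lemQ}(i) and the Leibniz rule give $|Q(2\mu,\psi_n)|_{j-s,k}\lesssim\lambda^{-m-\theta}\Lambda^{j+s}$. Interpolating between $j$ and $j+1$ yields the first bound. For the second,
\[
\phi_n-\cL\psi_n=\sum_{R\ge8}\big(\chi_RQ(2\mu,\psi_n)-Q(2\mu,\chi_R\psi_n)\big),
\]
because $\chi_R\psi_n=0$ for $R\ge8$. The term with index $R$ is supported in $|v|\le2R$. By Lemma \ref{lemQ}(iii), its $|\cdot|_{-s,k}$ norm is $O(R^{-1}|\psi_n|_{k'})$.

Define
\[
\Phi=\sum_{n\ge5}\operatorname{Re}\big(\alpha_n(x)e^{i\lambda_nx_1}\phi_n(v)\big).
\]
By \eqref{phin}, the $n$-th term has $H^m$ norm $O(d_n^{3/2})=O(n^{-3})$. So $\Phi\in H^m$, and $\Phi$ is compactly supported and smooth for $x\ne0$. It is odd in $v_2$, because $Q(2\mu,\cdot)$ commutes with reflections. In particular the data \eqref{data} satisfy Gauss's law.

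\begin{proof}[Proof of Theorem \ref{main3}]
Let $n$ be large, $\lambda=\lambda_n$ and $t_n=\lambda^{-3\theta/4}$. Constants may depend on $\varepsilon$ and on the solution, but not on $n$. Note that $d_n^{-1}\approx(\log\lambda)^2$. By Section \ref{secreg}, $\mathbf P(m+\kappa)$ and \eqref{current} hold in the Cauchy setting.

Step 1. We isolate the $n$-th beam. Let $f_\pm=F_\pm-\mu$, and for $D\subset\{|x|\le2\}$ put
\[
Y_k(D,t)^2=\int_D\big(|f_+|_k^2+|f_-|_k^2+|U|^2\big)\,dx .
\]
We claim that, for $0\le t\le t_n$,
\begin{equation}\label{local}
Y_k(\{|x-x_n|\le3d_n\},t)\lesssim\lambda^{-m},\qquad Y_k(\{2d_n\le|x-x_n|\le3d_n\},t)=O(\lambda^{-\infty}).
\end{equation}
With $V=\pm U$ and $G=F_++F_-$, we have
\[
\cP f_\pm=\pm E\cdot v\mu+Q(f_++f_-,\mu).
\]
Let $D^\delta$ be the $\delta$-neighbourhood of $D$, with $\delta<1$. Take $0\le\beta(x)\le1$ equal to $1$ on $D$ and supported in $D^\delta$, with $|\nabla\beta|\lesssim\delta^{-1}$. Inequality \eqref{energy} uses no assumption on the spectrum, and we apply it to $h=\beta\chi_Rf_\pm$. Write $Y=Y_{k'}(D^\delta,t)$. By Lemma \ref{lemQ}(i) and (iii), for any $N$ and large $k'$,
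\[
|(\cP h,h)|\lesssim R^{-N}\big(\delta^{-1}Y^2+Y\|h\|_{s,0}\big).
\]
Absorb $\|h\|_{s,0}$, multiply by $R^{2k}$, sum over $R$, and add the energy identity for $\beta U$. We obtain
\[
Y_k(D,t)^2\lesssim Y_k(D^\delta,0)^2+\delta^{-1}\int_0^tY_{k'}(D^\delta,t')^2\,dt' .
\]
Iterate this $N$ times with $\delta=d_n/(2N)$, and bound the last integrand by a constant. The remainder is $O((t_n/d_n)^N)=O(\lambda^{-N\theta/2})$. The initial terms are $O(\lambda^{-2m})$ for the ball and vanish for the shell. This proves \eqref{local}.

Step 2. We compute the current emitted by the beam. Let $\beta_n(x)$ be a rescaled cutoff, equal to $1$ for $|x-x_n|\le2d_n$ and supported in $|x-x_n|\le3d_n$. Write
\[
[h](t)=\int\beta_n(x)e^{-i\lambda(x_1-t)}h(t,x)\,dx .
\]
By \eqref{local}, all terms in which a derivative falls on $\beta_n$ are $O(\lambda^{-\infty})$ for $t\le t_n$. The difference $f=F_+-F_-$ solves
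\[
\partial_tf+v\cdot\nabla_xf-Q(2\mu,f)=2E\cdot v\mu+\Gamma,\qquad\Gamma=Q(f_++f_-,f)-K_U\cdot\nabla_v(f_++f_-).
\]
Therefore
\begin{equation}\label{ode}
\partial_t[f]+\cL[f]=2[E]\cdot v\mu+[\Gamma]+O(\lambda^{-\infty}).
\end{equation}
By \eqref{local}, $|[f]|_k+|[E]|\lesssim\lambda^{-m}$. Interpolation between \eqref{local} and the $C^2$ bound gives $\|\beta_nf_\pm\|_{1,k}\lesssim\lambda^{-m/2}$. Hence $|[\Gamma]|_{-s,k}\lesssim\lambda^{-3m/2}$ by Lemma \ref{lemQ}(i).

With $a_n=\int\alpha_n\,dx\approx n^{-6}$, the initial value is
\[
[f](0)=\varepsilon a_n\phi_n+O(\lambda^{-\infty}).
\]
For the final value, fix a cutoff $\zeta$ equal to $1$ for $|x|\le1$ and small $t$. The part of $\beta_ne^{i\lambda x_1}$ with $|\xi|\le\lambda/2$ is $O(\lambda^{-\infty})$ in $L^2$. So
\begin{equation}\label{freq}
|[f](t)|_k\lesssim\sum_{\lambda'\ge\lambda/4}\|\Delta_{\lambda'}(\zeta f)(t)\|_k+O(\lambda^{-\infty}),
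\end{equation}
and likewise for $U$. Since $\lambda^\theta t_n=\lambda^{\theta/4}$, property $\mathbf P(m+\kappa)$ gives $|[f](t_n)|_k\lesssim\lambda^{-m-\theta/2}$.

Now let
\[
\Xi=\int_0^{t_n}[f]\,dt-\varepsilon a_n\psi_n .
\]
Integrating \eqref{ode}, we find
\[
\cL\Xi=\varepsilon a_n(\phi_n-\cL\psi_n)-[f](t_n)+\int_0^{t_n}\big(2[E]\cdot v\mu+[\Gamma]\big)dt+O(\lambda^{-\infty}).
\]
The bounds above, with \eqref{dual}, \eqref{psi} and \eqref{phin}, give $|\cL\Xi|_{*,k}+|\Xi|_k\lesssim\lambda^{-m-3\theta/4}$. By Lemma \ref{resolvent} and \eqref{psi},
\begin{equation}\label{emit}
\int_0^{t_n}[J_2]\,dt=\varepsilon a_n\lambda^{-m-\kappa}+O(\lambda^{-m-\kappa-\theta/4}).
\end{equation}

Step 3. Maxwell's equations imply
\[
(\partial_t+\partial_{x_1})(E_2+B_3)=\partial_{x_2}E_1+\partial_{x_3}B_1-J_2.
\]
So $\frac d{dt}[E_2+B_3]=-[J_2]+O(\lambda^{-\infty})$ on $[0,t_n]$. The initial field is zero, and \eqref{emit} gives, for large $n$,
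\begin{equation}\label{lower}
\big|[E_2+B_3](t_n)\big|\gtrsim n^{-6}\lambda^{-m-\kappa}.
\end{equation}
Suppose that $U(t_*)\in H^r_\loc$ for some $t_*\in(0,T)$ and $r>m+\kappa$. Apply Lemma \ref{lemM} backwards from $t_0=t_*$, with $I=[0,T)$ and $L=\infty$, and use \eqref{current} with $\tau=t_n$ and $q=m+\kappa$. For every dyadic $\lambda'$ we obtain
\[
\|\Delta_{\lambda'}(\zeta U)(t_n)\|\lesssim(\lambda')^{-r}+t_n^{-1}(\lambda')^{-m-\kappa-\theta}.
\]
By \eqref{freq} for $U$, the left side of \eqref{lower} is then $O(\lambda^{-r}+\lambda^{-m-\kappa-\theta/4})$. Since $\lambda=2^n$, this is a contradiction for large $n$.

Finally, suppose that $F_+$ or $F_-$ is everywhere non-degenerate and locally in $L^2_tH_x^{r+\kappa}L^2_v$ on $I\times\R^3$. Theorem \ref{main1}(ii) then gives $U(t)\in H^r_\loc$ for $t\in I$, which has just been excluded.
\end{proof}

\section{Appendix}
\paragraph{Dyadic calculus.}
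We record the standard facts used above.

(A1) The operator $S_\lambda$, and $\Delta_\lambda$ for $\lambda\ge2$, is convolution with $\mathsf k_\lambda=\lambda^6\mathsf k(\lambda\,\cdot)$ for a fixed Schwartz function $\mathsf k$. These operators are uniformly bounded for $\|\cdot\|_{p,k}$ and for weighted supremum norms. Also $\|(1-S_\lambda)V\|_{L^\infty}\lesssim\lambda^{-1}\|\nabla V\|_{L^\infty}$. With $z=(x,v)$,
\[
\big(\Delta_\lambda(Yh)-Y\Delta_\lambda h\big)(z)=\int\mathsf k_\lambda(w)\big(Y(z-w)-Y(z)\big)h(z-w)\,dw .
\]
Since $\int|\mathsf k_\lambda||w|\jp w^k\,dw\lesssim\lambda^{-1}$, this commutator gains $\lambda^{-1}$, with the same polynomial growth or decay in $v$ as $\nabla Y$.

(A2) Multiplication by a polynomial in $v$ does not enlarge the spectrum. Hence $\|\nabla_{x,v}h\|_k\lesssim\lambda\|h\|_k$ when the spectrum of $h$ lies in a ball of radius $O(\lambda)$. For $r\ge0$, we have $F\in\cH^r$ if and only if $\sum_\lambda\lambda^{2r}\|\Delta_\lambda F\|_k^2<\infty$ for all $k$. The symbol of $\Delta_\lambda$ is even in $\eta$, so $\int(1,v)\Delta_\lambda h\,dv=\Delta_\lambda\int(1,v)h\,dv$.

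(A3) For a smooth compactly supported $\zeta$, a function $V(x)$ and any $n$,
\begin{gather*}
\|\Delta_\lambda(\zeta\Delta_{\lambda'}V)\|\lesssim\min(\lambda/\lambda',\lambda'/\lambda)^n\|\Delta_{\lambda'}V\|,\\
\|\Delta_\lambda(\zeta V)-\zeta\Delta_\lambda V\|\lesssim\lambda^{-1}\|(1-S_{\lambda/16})V\|+\lambda^{-n}\|V\| .
\end{gather*}
Both follow from (A1) and the rapid decay of $\hat\zeta$.

(A4) The collision operator commutes with translations in $(x,v)$: $T_wQ(G,h)=Q(T_wG,T_wh)$. It therefore obeys the Leibniz rule. If $G$ and $h$ have compact spectra, the spectrum of $Q(G,h)$ lies in their sum. Indeed, for a Schwartz function $\phi$, the function $(w,w')\mapsto(Q(T_wG,T_{w'}h),\phi)$ has polynomial growth by Lemma \ref{lemQ}(i). Up to reflection, its spectrum lies in the product of the two spectra. Its restriction to $w=w'$ is $(T_wQ(G,h),\phi)$.

\end{document}
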